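\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pc}{\operatorname{pc}}

\title{Fewer Terminals for the $K$-Cycle Problem:\\ Algorithms and Compression Above Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{$K$-Cycle} problem asks for a cycle through a set $K$ of terminals. It can be solved in time $\Oh^*(2^{|K|})$ and compressed into $\Oh(|K|^3)$ bits. We show that $|K|$ can be replaced by a much smaller parameter. Let $\kappa$ be the connectivity between the terminals, and suppose that after discarding some $\kappa$ terminals the rest have independence number at most $r$. We reduce the problem in polynomial time to a weighted instance with $\Oh(r^2)$ terminals. This gives a randomized $\Oh^*(2^{\Oh(r^2)})$-time algorithm and a compression of size polynomial in $r$.

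If $|K|\le\kappa+r$, the bounds improve to time $\Oh^*(2^{\Oh(r)})$ and size $\Oh(r^4)$. This is an algorithmic extension of Dirac's theorem on cycles through $\kappa$ vertices. We also solve \textsc{Hamiltonian Cycle} on graphs of independence number $\alpha$ in time $\Oh^*(2^{\alpha^2})$, and \textsc{Path Cover} at distance $k$ below the Gallai--Milgram bound in time $\Oh^*(2^{\Oh(k^2)})$. The previous algorithms for these two problems are doubly exponential.
\end{abstract}

\section{Introduction}

Given a graph $G$ and a set $K\subseteq V(G)$ of \emph{terminals}, a \emph{$K$-cycle} is a cycle that contains every terminal. Bj\"orklund, Husfeldt and Taslaman~\cite{BHT} showed how to find one in randomized time $\Oh^*(2^{|K|})$. Wahlstr\"om~\cite{W} expressed the problem as a sum of determinants and compressed it, in polynomial time, into $\Oh(|K|^3)$ bits. Both results charge for every terminal.

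Two classical theorems suggest that this is too much. By a theorem of Dirac~\cite{Dirac}, any $\kappa\ge2$ vertices of a $\kappa$-connected graph lie on a cycle. So the first $\kappa$ terminals are free, as long as there are no others. By a theorem of Chv\'atal and Erd\H{o}s~\cite{CE}, a graph on at least three vertices is Hamiltonian if its independence number is at most its connectivity. So what matters may be the number of \emph{independent} terminals. Neither theorem applies once its bound is exceeded by one. It is natural to ask whether the cost of the problem then grows only with the excess.

We answer this for a parameter that takes both discounts. Let $\kappa=\kappa(G,K)$ be the largest number such that any two terminals are joined by $\kappa$ internally disjoint paths. This is at least the connectivity of $G$. Write $\alpha(X)$ for the independence number of $G[X]$, and put
\[
\rho(G,K)=\min\{\alpha(K\setminus S): S\subseteq K,\ |S|\le\kappa\}.
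\]
Then $\rho\le\alpha(K)\le|K|$, and $\rho\le\max(0,|K|-\kappa)$. The parameter can be constant while $K$ is as large as the whole graph.

\subparagraph*{Our results.}
The target of our reduction is \textsc{Weighted $K$-Cycle}: the edges have weights $0$ or $1$, and we ask for a $K$-cycle whose weight is at most a given \emph{budget}.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given $(G,K)$ and an integer $r\ge1$ with $\rho(G,K)\le r$, either decides the instance or outputs an equivalent instance of \textsc{Weighted $K$-Cycle} with $\Oh(r^2)$ terminals and budget $\Oh(r)$. If $|K|\le\kappa+r$, the output has $\Oh(r)$ terminals.
\end{theorem}

The inequality $\rho\le r$ is a promise; the algorithm does not need to know the set $S$. The determinants of~\cite{W} then give the following.

\begin{corollary}\label{cor:main}
\textsc{$K$-Cycle} has randomized algorithms and randomized polynomial compressions with the following bounds.
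\begin{center}
\begin{tabular}{lll}
assumption & running time & size in bits\\ \hline
$\rho(G,K)\le r$ & $\Oh^*(2^{\Oh(r^2)})$ & $\Oh(r^7)$\\
$|K|\le\kappa+r$ & $\Oh^*(2^{\Oh(r)})$ & $\Oh(r^4)$\\
$\alpha(K)\le r$ & $\Oh^*(2^{r^2})$ & $\Oh(r^6)$
\end{tabular}
\end{center}
\end{corollary}

With $K=V(G)$, the last line concerns \textsc{Hamiltonian Cycle} parameterized by the independence number.

The second line has the right parameter for every value of $\kappa$. Take any graph with $r+1$ terminals, add $j\ge2$ universal vertices, and add $j-1$ new terminals adjacent only to these. The result is $j$-connected and has $j+r$ terminals. It has a cycle through all of them exactly when the original graph has a path through its own terminals.

Gallai and Milgram~\cite{GM} proved that the vertices of a graph can be covered by at most $\alpha(V(G))$ disjoint paths. Our tools also give an algorithmic extension of this theorem.

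\begin{theorem}\label{thm:gm}
There is a randomized algorithm that, given $G$ and $k\ge1$, runs in time $\Oh^*(2^{\Oh(k^2)})$ and returns either a minimum path cover of $G$, or a path cover $\cP$ together with an independent set of size $|\cP|+k$.
\end{theorem}

The main work is in Theorem~\ref{thm:main} when $\kappa$ is much larger than $r$. We grow a cycle until it gets stuck. We then show that there is a separator $Z$ of size $\kappa+\Oh(r)$ that leaves $\kappa-\Oh(r)$ terminals alone in their components, each with disjoint paths to nearly all of $Z$. These terminals can be visited in almost any order, at the price of one vertex of $Z$ each. So they can be replaced by a budget.

We fall short in two respects. As in~\cite{W}, we obtain compressions and not kernels. Also, we do not reach the still smaller parameter $\alpha(K)-\kappa$.

\subparagraph*{Related work.}
The sets of $\kappa+1$, $\kappa+2$ and $\kappa+3$ vertices of a $\kappa$-connected graph that lie on no cycle were studied by Watkins and Mesner~\cite{WM}, Kelmans and Lomonosov~\cite{KL}, and Kawarabayashi~\cite{Kaw}, respectively. Our separator is an approximate form of their obstructions, valid for an excess up to a constant fraction of $\kappa$. Recent preprints give a linear cyclability bound for $\kappa$-regular $\kappa$-connected graphs~\cite{regular} and prove the Lov\'asz--Woodall conjecture, the analogue of Dirac's theorem for edges~\cite{LW}.

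Algorithmic extensions of Dirac's \emph{minimum degree} theorem are due to Jansen, Kozma and Nederlof~\cite{JKN} and to Fomin, Golovach, Sagunov and Simonov~\cite{FGSS1}. Our plan of finding a nearly bipartite core and solving a small problem outside it is in their spirit. The latter authors also proved that \textsc{Hamiltonian Cycle} is fixed-parameter tractable in the independence number, and proved Theorem~\ref{thm:gm} with a doubly exponential dependence on $k$~\cite{FGSS2}. Our bounds are singly exponential, but use randomness. The distinction between clique and non-clique paths in Section~\ref{sec:gm} follows their work. For \textsc{$K$-Cycle} on planar graphs, a near-linear kernel in $|K|$ is known~\cite{GRZ}.

\subparagraph*{Organization.}
Section~\ref{sec:prel} collects the tools. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and Section~\ref{sec:gm} proves Theorem~\ref{thm:gm}.

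\section{Preliminaries}\label{sec:prel}

\subparagraph*{Conventions.}
Graphs are finite, simple and undirected, and $\Oh^*$ hides factors polynomial in the input size. A \emph{compression} is a polynomial-time reduction to a fixed language, with output size bounded in terms of the parameter. Our randomized procedures err with small probability, and only by overlooking a cycle. An algorithm that decides \textsc{$K$-Cycle} also finds a cycle, by deleting edges one at a time.

\subparagraph*{Fans.}
A \emph{$j$-fan} from a vertex $t$ to a set $X\not\ni t$ consists of $j$ paths from $t$ to $X$, called \emph{legs}, that share only $t$ and have no inner vertex in $X$. The following facts are standard; (b) is due to Perfect~\cite{Perfect}.

\begin{lemma}\label{lem:fan}
(a) If $t$ is a terminal and $X\not\ni t$ contains $j$ terminals, there is a $\min(j,\kappa)$-fan from $t$ to $X$.

(b) If a fan from $t$ to $X$ is not of maximum size, there is a fan with one more leg whose ends include the old ends.

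Both can be found in polynomial time.
\end{lemma}
\begin{proof}
A set $U\not\ni t$ of fewer than $\min(j,\kappa)$ vertices misses some terminal $t'\in X$, and then misses one of the $\kappa$ paths from $t$ to $t'$. So (a) follows from Menger's theorem. Part (b) is one augmenting-path step.
\end{proof}

\subparagraph*{Inserting a terminal.}
Let $C$ be an oriented cycle that contains a terminal. For $w\in V(C)$, let $w^+$ be the first terminal strictly after $w$. The next lemma is the exchange argument of~\cite{CE}.

\begin{lemma}\label{lem:insert}
Let $t\notin V(C)$, and let a fan from $t$ to $V(C)$ have end set $B$, where $|B|\ge2$. At least one of the following holds.
\begin{enumerate}
\item[(i)] There is a cycle containing $t$ and all terminals of $C$. It uses only edges of $C$, edges of the fan, and at most one further edge, which joins two terminals.
\item[(ii)] For each $w\in B$, the terminal $w^+$ lies strictly between $w$ and the next vertex of $B$, and the terminals $w^+$, $w\in B$, are pairwise non-adjacent.
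\end{enumerate}
\end{lemma}
\begin{proof}
If no terminal lies strictly between two consecutive vertices of $B$, replace that part of $C$ by two legs. Otherwise suppose that $v^+w^+$ is an edge, where $v,w\in B$. Delete the edges and inner vertices of the subpaths from $v$ to $v^+$ and from $w$ to $w^+$. Add the edge $v^+w^+$ and the legs to $v$ and $w$.
\end{proof}

\subparagraph*{Expansion.}
We use a version of the expansion lemma, see e.g.~\cite{Thomasse}.

\begin{lemma}\label{lem:exp}
Consider a bipartite graph with sides $\cQ$ and $X$ and matching number $\mu$. In polynomial time we can find $\cQ^*\subseteq\cQ$ with $|\cQ\setminus\cQ^*|\le2\mu$ such that its neighbourhood $Z$ has size at most $\mu$, and each $z\in Z$ can be assigned two neighbours in $\cQ^*$, with no element assigned twice.
\end{lemma}
\begin{proof}
Duplicate every vertex of $X$ and take a maximum matching. By K\H{o}nig's theorem it has at most $2\mu$ edges. Let $\cQ^*$ consist of the elements of $\cQ$ reachable by alternating paths from unmatched elements of $\cQ$. Both copies of every neighbour of $\cQ^*$ are matched, by maximality, and their partners lie in $\cQ^*$.
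\end{proof}

\subparagraph*{Determinants.}
We recall the construction in~\cite[Section~3]{W}. Let $k=|K|\ge2$. The graph is first modified so that the terminals have degree two and disjoint neighbourhoods. Edges between terminals are subdivided, and each terminal is replaced by a path on three vertices. Edge weights carry over: copies of an edge inherit its weight, one half of a subdivided edge does so too, and the other new edges get weight zero.

One then builds a matrix $M(\mathbf x,\mathbf a)$ over a field of characteristic two, with a variable $x_e$ for each edge and $k-1$ further variables $\mathbf a$. The variables $\mathbf a$ occur only in the top left $3k\times3k$ block. The complementary block $M_{22}$ is the identity matrix at $\mathbf x=0$. The proof of Theorem~2 in~\cite{W} shows that in
\[
Q(\mathbf x)=\sum_{\mathbf a\in\{0,1\}^{k-1}}\det M(\mathbf x,\mathbf a)
\]
the monomials with non-zero coefficient are the products $\prod_{e\in C}x_e\prod_{e\in N}x_e^2$, where $C$ is a $K$-cycle and $N$ is a matching disjoint from $C$. Weights need only a change of ring.

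\begin{proposition}\label{prop:det}
\textsc{Weighted $K$-Cycle} with $k$ terminals and budget $B$ can be solved in randomized time $\Oh^*(2^k)$. It has a randomized compression into $\Oh(k^3(B+1))$ bits.
\end{proposition}
\begin{proof}
The case $k\le1$ is polynomial, and we may assume $B\le n=|V(G)|$. Let $\F$ be a field of characteristic two whose size is a large enough polynomial in $n$. Work in the ring $\F[\varepsilon]/(\varepsilon^{B+1})$, and replace $x_e$ by $\varepsilon^{w(e)}x_e$, where $w(e)$ is the weight of $e$. By the description of its monomials, $Q$ remains non-zero exactly when some $K$-cycle has weight at most $B$. By the Schwartz--Zippel lemma, it stays non-zero with high probability after a random substitution $\mathbf x\in\F^E$. Evaluating $2^{k-1}$ determinants gives the algorithm.

For the compression we may assume $\log n\le k$, since otherwise the algorithm runs in polynomial time. At $\varepsilon=0$, the determinant of $M_{22}$ is a polynomial in $\mathbf x$ with constant term $1$. So with high probability $M_{22}$ is invertible after the substitution; if it is not, we output a no-instance. Now
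\[
\det M=\det M_{22}\cdot\det\bigl(M_{11}-M_{12}M_{22}^{-1}M_{21}\bigr),
\]
and the first factor is a unit that does not depend on $\mathbf a$. We output the $3k\times3k$ matrix in the second factor. Each entry is an affine function of at most one variable of $\mathbf a$, and takes $\Oh((B+1)k)$ bits.
\end{proof}

\section{Reducing the Number of Terminals}\label{sec:main}

We first treat terminals of small independence number. We then assume that $\kappa$ is large, find the separator, and use it to reduce to the first case.

\subsection{Small independence number}

\begin{lemma}\label{lem:layers}
Given $(G,K)$ and $a\ge2$, we can find in polynomial time either $a+1$ independent terminals or a set $K'\subseteq K$ with $|K'|\le a^2$ and the following property. From any $K'$-cycle we can compute, in polynomial time, either $a+1$ independent terminals or a $K$-cycle whose new edges all join two terminals.
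\end{lemma}
\begin{proof}
For $i=1,\dots,a$, let $L_i$ be an inclusion-maximal independent subset of $K\setminus(L_1\cup\dots\cup L_{i-1})$. If some $L_i$ has more than $a$ elements we are done. Otherwise let $K'$ be the union of the $L_i$.

Let $C$ be a $K'$-cycle that misses a terminal $t$. By maximality, $t$ has a neighbour in each $L_i$. Apply Lemma~\ref{lem:insert} to the fan formed by these $a$ edges. In case (i) we have gained $t$ and lost no terminal. In case (ii), if $t$ is adjacent to one of the terminals $w^+$, insert $t$ between $w$ and $w^+$. If not, $t$ and the terminals $w^+$ form an independent set of size $a+1$. Repeat until no terminal is missing.
\end{proof}

In particular, suppose that $\alpha(K)\le a$ and that all edges between terminals have weight zero. Then replacing $K$ by $K'$ gives an equivalent instance of \textsc{Weighted $K$-Cycle}.

Let $c$ be a sufficiently large absolute constant. If $\kappa<cr$, then $\alpha(K)\le\kappa+r=\Oh(r)$, and Lemma~\ref{lem:layers} proves the first statement of Theorem~\ref{thm:main}. The second is immediate in this case. So for the rest of the proof we assume
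\[
\kappa\ge cr .
\]
The constants in the terms $\Oh(r)$ in Sections~\ref{sec:stars} and~\ref{sec:sep}, and in Lemma~\ref{lem:cover}, do not depend on $c$.

\subsection{Disjoint stars}\label{sec:stars}

We maintain an oriented cycle $C$, starting with one through two terminals. If $C$ is a $K$-cycle we stop. We make \emph{progress} if we find a cycle with more terminals than $C$, and we then start over with that cycle. This happens at most $|K|$ times. Every way of making progress below takes polynomial time, so we may assume that none of them applies.

Fix a terminal $h\notin V(C)$. Suppose first that $C$ contains $j<\kappa$ terminals. If there is a $(j+1)$-fan from $h$ to $V(C)$, then case (ii) of Lemma~\ref{lem:insert} is impossible. Otherwise a set $U\not\ni h$ of at most $j$ vertices meets all paths from $h$ to $C$. It must consist of the $j$ terminals of $C$, since each of them is joined to $h$ by $\kappa$ internally disjoint paths. The $j$-fan of Lemma~\ref{lem:fan}(a) then ends in these terminals, and again case (ii) is impossible. Either way we make progress.

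Hence $C$ contains at least $\kappa$ terminals. Fix a $\kappa$-fan from $h$ to $V(C)$, with end set $A$. By Lemma~\ref{lem:insert}, $C-A$ consists of $\kappa$ paths, which we call \emph{intervals}, and each contains a terminal. The set $F$ of first terminals of the intervals is independent. By reversing $C$, so is the set of last terminals.

This is the only place where we use the promise. Let $S\subseteq K$ satisfy $|S|\le\kappa$ and $\alpha(K\setminus S)\le r$. As $F$ is independent, $|F\setminus S|\le r$. As $|F|=\kappa$, it follows that $|S\setminus F|\le r$. Therefore
\begin{equation}\label{eq:rest}
\alpha(K\setminus F)\le 2r .
\end{equation}

Call an interval \emph{simple} if it contains exactly one terminal. The last terminals of the other intervals are independent and lie outside $F$. So all but at most $2r$ intervals are simple.

A \emph{star} at $t$ is a fan from $t$ to $A$. Its \emph{core} is the star without its ends. The fan chosen above is the star at $h$.

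\begin{lemma}\label{lem:stars}
After rerouting the simple intervals, we can find a star at the terminal of each simple interval such that
\begin{enumerate}
\item[(i)] each star has at least $\kappa-2r$ legs;
\item[(ii)] the cores, including that of $h$, are pairwise disjoint;
\item[(iii)] the core at the terminal of a simple interval contains that interval, and meets no other interval.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat the simple intervals one at a time. Let $I$ be the next one. Let $t$ be its terminal, and let $a,a'\in A$ be the vertices before and after it. Let $X$ consist of $V(C)\setminus V(I)$ and the vertices of all stars built so far, including the star at $h$. Then $X$ contains at least $\kappa$ terminals, and $I$ provides a $2$-fan from $t$ to $X$ with ends $a,a'$. By Lemma~\ref{lem:fan} there is a $\kappa$-fan from $t$ to $X$ whose ends include $a$ and $a'$. Reroute $I$ along the legs to $a$ and $a'$. If this puts a further terminal on $C$, we make progress.

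We claim that at most $2r$ legs end outside $A$. Discarding these legs then gives the required star. So let a leg end in $w\notin A$.

Suppose that $w$ is in the core of $h$. By symmetry between $a$ and $a'$, assume that $w$ is not an inner vertex of the leg from $h$ to $a'$. Go from $a$ to $t$ and on to $w$, follow the star of $h$ to $h$, and continue to $a'$. Replacing $I$ by this path is progress.

If $w$ is in the core of another terminal $t'$ but not on $C$, extend the leg within that core to $t'$. So in all remaining cases we have a path $P$ from $t$ to a vertex, again called $w$, of another interval $I'$. The interior of $P$ avoids $C$ and the star of $h$.

Suppose that no terminal of $I'$ comes strictly before $w$. Let $b\in A$ be the vertex before $I'$. Delete the edges and inner vertices of the subpaths of $C$ from $a$ to $t$ and from $b$ to $w$. Add $P$ and the legs from $h$ to $a$ and $b$. This is a cycle containing $h$ and all terminals of $C$, so we make progress. The case where no terminal of $I'$ comes strictly after $w$ is symmetric.

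Thus every leg that ends outside $A$ ends strictly between the first and last terminals of a non-simple interval. Suppose there are at least two such legs. Let $C'$ be obtained from $C$ by replacing $I$ by the legs from $h$ to $a$ and $a'$. Apply Lemma~\ref{lem:insert} to $C'$ and the fan formed by those legs of $t$. Case (i) is progress. In case (ii), the terminals $w^+$ are distinct, independent and outside $F$. By~\eqref{eq:rest} there are at most $2r$ of them.
\end{proof}

There are at most $\kappa+1$ stars. Call $a\in A$ \emph{popular} if at most $\kappa/10$ stars have no leg to $a$. Each star misses at most $2r$ vertices of $A$, so at most $40r$ vertices of $A$ are not popular. The next lemma is how we use the stars.

\begin{lemma}\label{lem:link}
Let $m\ge\kappa/2$. Consider $m$ disjoint paths, possibly single vertices, all of whose ends are popular, and $m$ stars whose cores avoid these paths. Then there is a cycle containing the $m$ paths and the $m$ centres.
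\end{lemma}
\begin{proof}
Orient the paths and put them in any cyclic order. This gives $m$ \emph{slots}, each consisting of the last vertex of a path and the first vertex of the next. A star \emph{fits} a slot if it has legs to both of its vertices. A slot fails to fit at most $\kappa/5\le m/2$ stars. A star fails to fit at most $4r\le m/2$ slots. A bipartite graph with $m$ vertices on each side and minimum degree at least $m/2$ has a perfect matching. Use it to fill each slot with two legs of a star.
\end{proof}

\subsection{The separator}\label{sec:sep}

Let $\Gamma$ consist of $h$ and the terminals of those simple intervals that lie between two popular vertices of $A$. Then $|F\setminus\Gamma|=\Oh(r)$, so by~\eqref{eq:rest},
\begin{equation}\label{eq:gamma}
\kappa-\Oh(r)\le|\Gamma|\le\kappa+1,\qquad \alpha(K\setminus\Gamma)=\Oh(r).
\end{equation}

Delete from $C$ the intervals of the terminals in $\Gamma\setminus\{h\}$. This leaves $|\Gamma|-1$ disjoint paths with popular ends, which we call \emph{arcs}. An arc is \emph{trivial} if it is a single vertex and \emph{long} otherwise. Each long arc contains an undeleted interval, so there are $\Oh(r)$ long arcs. Let $Z_0$ be the set of vertices that are trivial arcs. Then $|Z_0|=\kappa-\Oh(r)$.

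Let $N$ be the union of the vertex sets of the arcs. For $t\in\Gamma$, let $R_t$ be the component of $G-N$ that contains $t$. It contains the core of $t$.

There is one arc fewer than there are terminals in $\Gamma$. So Lemma~\ref{lem:link} makes progress as soon as we can spend two terminals of $\Gamma$ while lowering the number of paths by only one. The next two lemmas both use this.

\begin{lemma}\label{lem:distinct}
The components $R_t$, $t\in\Gamma$, are distinct.
\end{lemma}
\begin{proof}
Otherwise take a shortest path in $G-N$ between the cores of two terminals $t,t'\in\Gamma$, over all choices of $t\neq t'$. It avoids the cores of the other terminals of $\Gamma$. Extend it along one leg of each star to $t$ and to $t'$. Then extend it further, along two other legs, to distinct vertices of $Z_0$. This replaces two trivial arcs by one path. We now have $|\Gamma|-2$ paths and $|\Gamma|-2$ unused stars of $\Gamma$. Lemma~\ref{lem:link} gives a cycle containing $h$ and all terminals of $C$.
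\end{proof}

Let $w\in N$ have a neighbour in $R_t$. Go from $w$ through $R_t$ until first meeting the core of $t$, and follow that leg to $t$. All other legs remain available. So for all but $\Oh(r)$ vertices $z\in Z_0$ there is a path from $w$ through $t$ to $z$ with its interior in $R_t$. We refer to this as \emph{extending $w$ through $t$ to $z$}.

Let $H$ be the bipartite graph between $\Gamma$ and the vertices of the long arcs, in which $t$ is adjacent to $w$ if $w$ has a neighbour in $R_t$.

\begin{lemma}\label{lem:matching}
The matching number of $H$ is $\Oh(r)$.
\end{lemma}
\begin{proof}
Take a maximum matching, and let $W$ be its set of ends on the long arcs. We show that in each of two situations the arcs can be rearranged into $|\Gamma|$ disjoint paths that contain all terminals of $N$, and whose ends are the old ends together with two vertices $v,w\in W$, as ends of different paths.

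The first situation is that $v$ and $w$ lie on the same arc with no terminal strictly between them. We delete the part of the arc between them.

If this never happens, then all but at most one vertex $w\in W$ on each arc are followed by a terminal on their arc, and these terminals $w^+$ are distinct. The second situation is that two of them, $v^+$ and $w^+$, are adjacent. We delete the parts between $v$ and $v^+$ and between $w$ and $w^+$, and add the edge $v^+w^+$. This turns one arc into two paths, or two arcs into three.

In either situation, extend $v$ and $w$ through their partners in the matching to two distinct vertices of $Z_0$. By Lemma~\ref{lem:distinct}, the extensions are disjoint and avoid the other cores of $\Gamma$. We now have $|\Gamma|-2$ paths with popular ends and $|\Gamma|-2$ unused stars of $\Gamma$, so Lemma~\ref{lem:link} makes progress.

Hence neither situation occurs, and the terminals $w^+$ form an independent subset of $K\setminus\Gamma$. By~\eqref{eq:gamma}, and since there are $\Oh(r)$ long arcs, $|W|=\Oh(r)$.
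\end{proof}

Only $\Oh(r)$ components $R_t$ contain a terminal other than $t$, because terminals chosen from different components are independent. Remove the corresponding $t$ from $H$, and apply Lemma~\ref{lem:exp} to what remains. We obtain $\Gamma^*\subseteq\Gamma$ and its neighbourhood $Z_1$ in $H$. Put $Z=Z_0\cup Z_1$. Then:
\begin{enumerate}
\item[(Z1)] $|\Gamma\setminus\Gamma^*|=\Oh(r)$ and $|Z_1|=\Oh(r)$.
\item[(Z2)] The sets $R_t$, $t\in\Gamma^*$, are distinct components of $G-Z$, and $t$ is the only terminal in $R_t$.
\item[(Z3)] Each $z\in Z_1$ is assigned two terminals $t\in\Gamma^*$ such that $z$ has a neighbour in $R_t$, and no terminal is assigned twice.
\end{enumerate}

\subsection{The reduced instance}

Let $Y$ be the set of vertices outside $Z$ and outside the components $R_t$, $t\in\Gamma^*$. Put
\[
b=|Z|-|\Gamma^*|.
\]
Since $|Z_0|<|\Gamma|$, property (Z1) gives $b\le\Oh(r)$.

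A \emph{cover} is a possibly empty union $L$ of disjoint non-trivial paths in $G[Y\cup Z]$ such that the paths have their ends in $Z$, every edge of $L$ has an end in $Y$, and $L$ contains $K\cap Y$. Its \emph{cost} is the number of components of $L-Z$.

\begin{lemma}\label{lem:cover}
The graph $G$ has a $K$-cycle if and only if there is a cover of cost at most $b$.
\end{lemma}
\begin{proof}
Let $D$ be a $K$-cycle. By (Z2) it meets $Z$, so $D-Z$ has at most $|Z|$ components. At least $|\Gamma^*|$ of them lie outside $Y$. Hence the edges of $D$ with an end in $Y$ form a cover of cost at most $b$.

Conversely, let $L$ be a cover of cost $\ell\le b$. Add the vertices of $Z$ not on $L$ as trivial paths. Each component of $L-Z$ joins two vertices of $Z$, and $L$ has no cycle. So we have $|Z|-\ell$ disjoint paths, all with ends in $Z$. Their number exceeds $|\Gamma^*|$ by $b-\ell$, which lies between $0$ and $\Oh(r)$. At least $\kappa-\Oh(r)$ of the paths are single vertices of $Z_0$.

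A vertex $z\in Z_1$ occurs as an end at most twice, where a trivial path counts twice. For each occurrence, extend $z$ through one of its assigned terminals to a vertex of $Z_0$ that is still a trivial path. Each of these $\Oh(r)$ steps uses one terminal of $\Gamma^*$ and lowers the number of paths by one. Afterwards all ends lie in $Z_0$, and so are popular.

It remains to lower the number of paths by a further $b-\ell$. If some trivial path is not a terminal, discard it. Otherwise there are $\kappa-\Oh(r)$ trivial paths, all of them terminals outside $\Gamma$. By~\eqref{eq:gamma} two of them are adjacent, and we join them by an edge. Repeat this $b-\ell$ times.

The number of paths now equals the number of unused terminals of $\Gamma^*$, which is at least $\kappa/2$. The paths contain all other terminals and avoid the unused cores. Lemma~\ref{lem:link} gives a $K$-cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
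If $b<0$, answer no. Otherwise obtain $G'$ from $G[Y\cup Z]$ by making $Z$ a clique and adding a new vertex $t^*$ adjacent to all of $Z$. Edges between $Y$ and $Z$ get weight one, and all others get weight zero. The terminal set is $K^*=(K\cap Y)\cup\{t^*\}$, and the budget is $2b=\Oh(r)$.

In a $K^*$-cycle of weight $2\ell$, the edges with an end in $Y$ form a cover of cost $\ell$. Conversely, the paths of a cover of cost $\ell$ can be joined, through the clique and $t^*$, into a $K^*$-cycle of weight $2\ell$. By Lemma~\ref{lem:cover}, the new instance is equivalent to $(G,K)$.

If $|K|\le\kappa+r$, then $|K^*|\le|K|-|\Gamma^*|+1=\Oh(r)$. In general $\alpha(K^*)=\Oh(r)$ by~\eqref{eq:gamma} and (Z1), and all edges between terminals have weight zero. Lemma~\ref{lem:layers} then leaves $\Oh(r^2)$ terminals.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the first two lines, apply Theorem~\ref{thm:main} and then Proposition~\ref{prop:det}. For the third, apply Lemma~\ref{lem:layers} with $a=\max(r,2)$, and then Proposition~\ref{prop:det} with all weights and the budget equal to zero.
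\end{proof}

\section{Path Covers}\label{sec:gm}

A \emph{path cover} is a set of disjoint paths that contains every vertex. Write $\pc(G)$ for the least size of one.

\begin{proof}[Proof of Theorem~\ref{thm:gm}]
We maintain a path cover $\cP$ of size $p$, and start over whenever we find a smaller one.

If a path has at most two vertices, or its ends are adjacent, then each of its vertices can be made an end. In this case all its vertices are called \emph{tips}. The tips of any other path are its two ends. If tips of two different paths are adjacent we can join those paths, so assume that this does not happen.

Let $\cQ$ be the set of paths whose vertices form a clique, and let $q=p-|\cQ|$. Every path outside $\cQ$ has two non-adjacent tips. This gives an independent set of size $p+q$. So we may assume $q<k$.

Consider the bipartite graph between $\cQ$ and the vertices of the other paths, where a clique is adjacent to the vertices that have a neighbour in it. Let $(Q_1,u_1),\dots,(Q_\mu,u_\mu)$ be a maximum matching. Orient the paths. No $u_i$ is a tip, so $u_i$ has a successor $v_i$ on its path. We get a smaller cover in each of the following cases.
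\begin{itemize}
\item The vertex $v_i$ has a neighbour in a clique $Q\in\cQ$ other than $Q_i$. Delete $u_iv_i$, attach $Q_i$ to $u_i$, and attach $Q$ to $v_i$.
\item The vertex $v_i$ is adjacent to all of $Q_i$. Insert $Q_i$ between $u_i$ and $v_i$.
\item The first case does not occur, and $v_iv_j$ is an edge. Delete $u_iv_i$ and $u_jv_j$, add $v_iv_j$, and attach $Q_i$ to $u_i$ and $Q_j$ to $u_j$.
\end{itemize}
If none of these applies, the vertices $v_i$ and a suitable vertex from each clique of $\cQ$ form an independent set of size $\mu+p-q$. So we may assume $\mu<2k$.

Lemma~\ref{lem:exp} now gives $\cQ^*\subseteq\cQ$ with $|\cQ^*|>p-5k$, and its neighbourhood $Z$. Each clique of $\cQ^*$ is a component of $G-Z$. Let $G_0$ be the union of the other components of $G-Z$. We claim that
\[
\pc(G)=\pc(G_0)+|\cQ^*|-|Z|.
\]
Deleting $Z$ from a path cover adds at most $|Z|$ paths, which gives the lower bound. For the upper bound, cover $G_0$ optimally, join each $z\in Z$ with its two assigned cliques into one path, and use one path for each remaining clique of $\cQ^*$.

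It remains to cover $G_0$ optimally, and we may assume that it has at least two vertices. For $1\le j\le|V(G_0)|$, we have $\pc(G_0)\le j$ exactly when the graph obtained by adding $j$ universal vertices is Hamiltonian. For each $j$, apply Lemma~\ref{lem:layers} to that graph, with all vertices as terminals and $a=6k$. Search for a $K'$-cycle by Proposition~\ref{prop:det}, in time $\Oh^*(2^{36k^2})$, and try to extend it.

If we ever obtain an independent set of size $6k+1$, it lies in $G_0$. Adding one vertex from each clique of $\cQ^*$ gives an independent set of size greater than $p+k$, and we return $p+k$ of its vertices together with $\cP$. Otherwise we obtain a minimum path cover of $G_0$, and hence one of $G$.
\end{proof}

\section{Conclusions}

We have shown that the algorithm and the compression for \textsc{$K$-Cycle} need not charge for the first $\kappa$ terminals, and need charge for the others only through their independence number. Theorem~\ref{thm:main} is deterministic and does not use algebra. Any improved algorithm or compression for \textsc{Weighted $K$-Cycle} therefore transfers to the smaller parameters.

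The main question we leave open is whether \textsc{$K$-Cycle}, or just \textsc{Hamiltonian Cycle}, is fixed-parameter tractable in $\alpha(K)-\kappa$. We have $\alpha(K)-\kappa\le\rho$, and a positive answer would be the full algorithmic form of the Chv\'atal--Erd\H{o}s theorem. Our proof stops at~\eqref{eq:rest}, which is what forces most intervals to be simple. Theorem~\ref{thm:gm} handles the related case in which the connectivity comes from universal vertices.

It would also be interesting to replace $2^{\alpha^2}$ by $2^{\Oh(\alpha)}$, and to prove a version of Theorem~\ref{thm:main} for cycles through $\kappa+r$ prescribed edges, above the Lov\'asz--Woodall bound.

\end{document}
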